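\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Euler characteristic and percolation threshold\\ of non-isotropic Boolean models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler characteristic density of a stationary Boolean model with convex grains is an explicit function of the intensity. Since the work of Mecke and Wagner, its first zero $\gamma_0$ has served as an estimate of the percolation threshold $\gamma_c$. We examine this rule without assuming isotropy. We prove $\gamma_c\le C\gamma_0$, with an absolute constant $C$, for every planar model, and in three dimensions whenever the size of a grain is independent of its shape and orientation. In particular, for congruent grains with any orientation distribution, the critical mean number of neighbours is bounded by an absolute constant. The opposite inequality, which has been proposed for the plane, fails with every constant, even for congruent rectangles. For a planar grain of aspect ratio $\kappa$, the infimum of $\gamma_c/\gamma_0$ over all orientation distributions is $2^{-\sqrt{2\log_2\kappa}}$, up to a factor of order $\log\kappa$. For a standard parametric family of non-isotropic models we show that $\gamma_c$ and $\gamma_0$ have the same order, uniformly in the parameters.
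\end{abstract}

\section{Introduction}

Overlapping grains scattered at random are a classical model of a disordered two-phase medium; the general theory goes back to Matheron \cite{Ma}. Let $X$ be a stationary Poisson process of convex bodies in $\R^n$ with intensity $\gamma$ and grain distribution $\Q$. The union $Z$ of its particles is the Boolean model. We say that $Z$ \emph{percolates} if it has an unbounded connected component with positive probability. For fixed $\Q$, the infimum of the intensities at which this happens is denoted by $\gamma_c$.

This threshold decides whether a fibre composite conducts or a fractured rock is permeable. The grains in such materials are often elongated and partly aligned, and no formula for $\gamma_c$ is available. Mean values of additive functionals, on the other hand, are known exactly. Weil \cite{We} obtained the intrinsic volume densities of non-isotropic Boolean models. H\"orrmann, Hug, Klatt and Mecke \cite{HHKM} extended his formulas to Minkowski tensors, and studied how the Euler characteristic density $\overline V_0(Z)$ depends on the orientation distribution. They name the estimation of percolation thresholds as one application. Such estimates are based on
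\[
\gamma_0:=\inf\{\gamma>0:\overline V_0(Z)\le 0\}.
\]

Guided by isotropic models, Mecke and Wagner \cite{MW} conjectured that $\gamma_0$ bounds $\gamma_c$, from below in the plane and from above in space. For discs of unit area, $\gamma_0=1$ and $\gamma_c\approx1.13$. For balls of unit volume, $\gamma_0\approx0.377$ and $\gamma_c\approx0.34$; see \cite{NMW}. Klatt, Schr\"oder-Turk and Mecke \cite{KSM} proposed the planar bound for non-isotropic models and confirmed it numerically for partly aligned rectangles. Further experiments are reported in \cite{BSk} and, with a more sceptical conclusion, in \cite{JJL}. Closely related is the excluded volume rule of Balberg, Anderson, Alexander and Wagner \cite{BAAW}. It says that, at the threshold, the mean number of grains meeting a typical grain depends little on shape and orientation.

Rigorous results cover much less. Branching processes give lower bounds for $\gamma_c$ \cite{Ha}. Planar sticks are treated in \cite{Ro}, and translates of a single planar grain in \cite{Jo}. Broman \cite{Br} found the order of $\gamma_c$ for long sticks which are parallel or whose orientation density is bounded below. He points out that a result for arbitrary orientation distributions is missing. We know of no earlier comparison of $\gamma_c$ with $\gamma_0$ that is uniform in the grain distribution. The difficulty is that $\overline V_0(Z)$ adds up contributions from all scales of length and of angle, each of which may be negligible. For the volume fraction this obstacle is fatal: by mixing balls of many sizes one gets non-percolating models with volume fraction arbitrarily close to one (see the introduction of \cite{GM}).

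Our first result shows that the Euler characteristic behaves better. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{theorem}\label{A}
The inequality $\gamma_c\le C\gamma_0$ holds
\begin{itemize}
\item[{\rm(a)}] for every stationary Boolean model with convex grains in $\R^2$;
\item[{\rm(b)}] for every stationary Boolean model in $\R^3$ whose typical grain is $R\tilde Z_0$, where $\tilde Z_0$ is a random convex body of diameter one and $R\ge0$ is independent of $\tilde Z_0$.
\end{itemize}
\end{theorem}

Part (b) is the spatial bound of Mecke and Wagner up to a constant, for all shapes and all orientation distributions. Their planar bound points in the opposite direction, and it does not survive the loss of isotropy. The \emph{aspect ratio} of a convex body is its diameter divided by its minimal width.

\begin{theorem}\label{B}
Let $K\subset\R^2$ be a convex body of aspect ratio $\kappa\in[2,\infty)$. Then
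\[
\frac{c}{\log\kappa}\,2^{-\sqrt{2\log_2\kappa}}\ \le\ \inf\frac{\gamma_c}{\gamma_0}\ \le\ C\,(\log\kappa)\,2^{-\sqrt{2\log_2\kappa}},
\]
where the infimum extends over all distributions of a randomly rotated copy of $K$. If $K$ is a segment, the infimum is zero.
\end{theorem}

The two theorems also decide, up to constants, both halves of the excluded volume rule.

\begin{cor}\label{EV}
A Boolean model of congruent convex grains in $\R^2$ or $\R^3$, with any orientation distribution, percolates if a typical grain meets on average at least $C$ other grains. In the plane, the infimum of the critical mean number of neighbours satisfies the bounds of Theorem \ref{B}.
\end{cor}

One mechanism underlies both theorems. Suppose that long flat grains have density $\varepsilon$ at each of many scales. One such grain joins two clusters of height $h$ to a cluster of height nearly $2h$ with probability about $\varepsilon h$. So doubling the height costs a factor $1/(\varepsilon h)$ in the width of the window that has to be searched. Percolation sets in at height $1/\varepsilon=2^J$, which is reached in a window of width about $2^{J^2/2}$. Searching wide windows for rare crossings is a device familiar from percolation in layered random media \cite{BDS,HSST}.

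The article is organized as follows. Section \ref{S2} fixes the notation and recalls the density formulas. Section \ref{S3} makes the doubling step precise. In Section \ref{S4} it is used to show that two transversal families of segments percolate, whatever their length distributions are. Section \ref{S5} derives Theorem \ref{A} from this, and Section \ref{S6} contains the proof of Theorem \ref{B}. In Section \ref{S7} we treat the parametric model of \cite{HHKM} and state what remains open.

\section{Preliminaries}\label{S2}

Convex bodies are nonempty compact convex sets, possibly of lower dimension. We write $\lambda$ for Lebesgue measure, $B^n$ for the unit ball, $w(K,u)$ for the width of $K$ in direction $u$, and $V(K,M[n-1])$ for the mixed volume. The surface area is $S(K)=nV(B^n,K[n-1])$. For these notions, Minkowski's inequality and John's theorem we refer to \cite{Sch}.

Let $Z_0,Z_0'$ be independent grains with distribution $\Q$. We always assume $\E\lambda(Z_0+B^n)<\infty$. Then $X$ is locally finite, and $Z$ percolates if and only if the intersection graph of $X$ has an infinite component with positive probability. Put
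\[
\beta:=\E\,V(Z_0,-Z_0'[n-1]).
\]
The density formulas (\cite{We}, \cite[Sect.~5.1]{HHKM}) read
\[
\overline V_0(Z)=\mathrm e^{-\gamma\E\lambda(Z_0)}\cdot
\begin{cases}\gamma-\gamma^2\beta,&n=2,\\ \gamma-3\gamma^2\beta+\gamma^3\beta',&n=3,\end{cases}
\]
where $\beta'\ge0$ depends only on $\Q$. Hence
\begin{equation}\label{zero}
\gamma_0=1/\beta\quad(n=2),\qquad \gamma_0\ge1/(3\beta)\quad(n=3).
\end{equation}
Invertible linear maps preserve both percolation and the product $\gamma\beta$. We use the marking theorem, the Mecke formula and the Harris inequality for Poisson processes \cite{LP}. All selections below are understood to be measurable.

A \emph{segment process} in $\R^2$ is a Poisson process of segments $x+[-v/2,v/2]$ with intensity measure $dx\,\mu(dv)$, where $\mu$ is finite and has a finite first moment. The \emph{intensity} of a family of segments is its $\mu$-measure. We call $|v_1|$ the \emph{span} and $|v_2|$ the \emph{rise}. A segment \emph{crosses} an axis-parallel $W\times h$ rectangle \emph{horizontally} if it joins the two vertical sides inside the rectangle. If $|v_1|\ge2W$ and $W|v_2/v_1|\le h/2$, then the set of $x$ for which this happens has area
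\begin{equation}\label{cross}
(|v_1|-W)(h-W|v_2/v_1|)\ge h|v_1|/4 .
\end{equation}
The same applies to vertical crossings, with the coordinates interchanged.

We shall consider two independent segment processes, whose segments are called \emph{bars} and \emph{posts}. Let $G$ be the bipartite graph in which a bar and a post are adjacent if they intersect. It \emph{percolates} if it has an infinite component with positive probability.

The following \emph{block argument} will be used three times. Tile the plane by $W\times h$ blocks $R_z$, $z\in\Z^2$. For every edge $zz'$ of $\Z^2$ we try to select a $G$-connected set of segments which meet $R_z\cup R_{z'}$, looking only at such segments. The site $z$ is \emph{good} if the selection succeeds for its four edges, and if each set of a horizontal edge at $z$ is joined to each set of a vertical edge at $z$. We allow the connection to use one further segment which meets the $3\times3$ blocks around $R_z$.

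Suppose that only segments of span at most $NW$ and rise at most $Nh$ are used. Then the field of good sites has a range of dependence bounded in terms of $N$. By \cite{LSS}, there is $\varepsilon_N>0$ such that the good sites percolate if each is good with probability at least $1-\varepsilon_N$. Adjacent good sites share a selected set, so $G$ then percolates.

\section{Ladders of Segments}\label{S3}

In this section all posts have rise in $[3/4,3]$ and span at most $1/4$.

A segment is \emph{level} in a rectangle $R$ if it crosses $R$ horizontally and its height varies by at most $1/8$ inside $R$. A \emph{ladder} in $R$ is a connected subgraph of $G$ whose segments meet $R$, and such that every segment of the plane which is level in $R$ meets one of its posts. A ladder in $R$ remains a ladder if $R$ is widened.

Fix $H\ge1$. For $W\ge1$, we call $(W,h)$ \emph{attainable} if, with probability at least $1/2$, a $W\times h$ rectangle has a ladder whose bars have span at most $W$ and rise at most $H$. A single post is a ladder if its horizontal range lies in that of $R$ and its vertical range covers that of $R$. For $h=1/2$, the positions of such a post have area at least $(W-1/4)/4\ge W/6$. Hence
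\begin{equation}\label{start}
(W,1/2)\text{ is attainable if the posts have intensity at least }6/W.
\end{equation}
A family of bars has \emph{type} $(L,m)$ if its spans lie in $[L,2L]$, its rises are at most $H$, and its intensity is at least $m/L$.

\begin{lemma}\label{double}
Let $(W,h)$ be attainable and $1/4\le\omega\le h$. If there is a family of type $(L,m)$ with $L\ge8HW$, then $(W',2h-\omega)$ is attainable, where
\[
W'=50L\Big(1+\frac1{m\omega}\Big).
\]
\end{lemma}

\begin{proof}
Let $R=[0,W]\times[0,h]$ and $R'=[0,W]\times[h-\omega,2h-\omega]$. Over $[0,W]$ the height of a bar of the family varies by at most $WH/L\le1/8\le\omega/2$. By \eqref{cross}, the mean number of such bars which cross $R\cap R'$ horizontally is at least $m\omega/4$. Such a bar is level in $R$ and in $R'$, so it joins any ladder in $R$ to any ladder in $R'$. The union is a ladder in $R\cup R'$, because a segment which is level in $R\cup R'$ is level in $R$ or in $R'$. By the Harris inequality, this construction succeeds with probability at least
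\[
\tfrac14\big(1-\mathrm e^{-m\omega/4}\big)\ge p:=\big(4+16/(m\omega)\big)^{-1}.
\]
Its horizontal translates by multiples of $3L$ are independent, and $\lceil1/p\rceil$ of them fit into width $W'$. At least one succeeds with probability at least $1-1/\mathrm e$.
\end{proof}

\begin{lemma}\label{close}
There is an absolute constant $\Lambda\ge8$ with the following property. If $(W,h)$ is attainable, $h\ge H$, and there is a family of type $(L,m)$ with $L\ge\Lambda HW$ and $mh\ge\Lambda$, then $G$ percolates.
\end{lemma}

\begin{proof}
We use blocks of size $(L/8)\times(h/2)$. For a horizontal edge, select a bar of the family which crosses the two blocks horizontally. By \eqref{cross}, the mean number of these is at least $mh/8\ge\Lambda/8$.

The two blocks of a vertical edge contain $\lfloor\Lambda/24\rfloor$ rectangles of size $W\times h$ at mutual distance at least $2W$. Select a ladder in one of them. By independence, this is possible with probability at least $1-2^{-\lfloor\Lambda/24\rfloor}$.

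Since $WH/L\le1/8$, the bars selected at a site are level in the rectangles of the ladders selected there. So they are joined to these ladders. The block argument applies with $N=16$ once $\Lambda$ is large.
\end{proof}

\section{Percolation of Two Segment Processes}\label{S4}

The next proposition is the core of the paper. It places no upper bound on the lengths.

\begin{prop}\label{core}
Let the measures $\mu_1$ of the bars and $\mu_2$ of the posts be concentrated on
\[
\{|v_1|\ge1,\ |v_2|\le|v_1|/100\}\quad\text{and}\quad\{|v_2|\ge1,\ |v_1|\le|v_2|/100\},
\]
respectively. There is an absolute constant $D$ such that $G$ percolates if $\int|v_1|\,d\mu_1\ge2D$ and $\int|v_2|\,d\mu_2\ge2D$.
\end{prop}

\begin{proof}
Suppose that $G$ does not percolate. We reach a contradiction for large $D$.

\medskip\noindent\emph{Step 1. Choice of scales.}
For integers $t\ge0$, let $m_t$ be the integral of $|v_1|$ over $\{2^t\le|v_1|<2^{t+1}\}$ with respect to $\mu_1$. We have $\sum_t m_t\ge2D$ and $\sum_k k^{-2}<2$. Arranging the $m_t$ in decreasing order, we find $k\ge1$ and indices $t_1<\dots<t_k$ with $m_{t_i}\ge D/k^2$. In the same way we find $l\ge1$ and $l$ indices for $\mu_2$. The largest of these, say $u$, satisfies $u\ge l-1$. By symmetry we may assume $t_k\ge u$.

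Keep only the posts with rise in $[2^u,2^{u+1})$, and shrink the plane by the factor $2^{-u}$. The posts now have rise in $[1,2]$, span at most $1/50$ and intensity at least $D2^{u-1}/l^2\ge D/5$. The bars with span in $[L_i,2L_i)$, where $L_i=2^{t_i-u}$, form the \emph{class} $i$. Its intensity is at least $D2^u/(2k^2L_i)$. If $2^u\ge k^2$, keep only the last class and replace $k$ by $1$. In either case,
\begin{equation}\label{classes}
\begin{gathered}
\text{class $i$ has intensity at least }D/(2k^2L_i),\\
L_1\ge k^{-2},\qquad L_{i+1}\ge2L_i,\qquad L:=L_k\ge1.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2. Two different slopes produce percolation.}
For $|\theta|\le1/100$ put $r_\theta(v)=|v_2-\theta v_1|$. This is the rise after the shear $(x,y)\mapsto(x,y-\theta x)$. We claim that there is an absolute constant $\Lambda_1$ such that, for large $D$ and all $h\ge1$, the following two families cannot both have intensity at least $\Lambda_1/(Lh)$:
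\begin{itemize}
\item[(i)] the bars with span in $[L,2L)$ and $r_\theta\le h$;
\item[(ii)] the bars with span less than $2L$ and $r_\theta\ge64h$.
\end{itemize}

Suppose they do. For some $j\ge0$, the bars in (ii) with $2^j64h\le r_\theta<2^{j+1}64h$ have intensity at least $\Lambda_1/(2^{j+1}Lh)$. Replacing $h$ by $2^jh$, we may thus assume that the bars in (ii) have $r_\theta<128h$ and intensity at least $\Lambda_1/(2Lh)$.

Apply the shear and use blocks of size $(L/8)\times h$. For a horizontal edge, select a bar from (i) whose middle half crosses the two blocks horizontally. For a vertical edge, select a bar from (ii) whose middle half crosses the two blocks vertically. By \eqref{cross}, the mean numbers of candidates are at least $\Lambda_1/8$ and $\Lambda_1/2$.

At a site $z$, each selected bar of the first kind meets each selected bar of the second kind, in a point $y\in R_z$. Both have span at least $1$; for (ii) this follows from $64\le r_\theta\le|v_1|/50$. So both extend horizontally at least $1/4$ to either side of $y$. Hence, in the coordinates before the shear, every post with centre in $y+[-1/8,1/8]^2$ meets both bars. Given the bars, such a post exists with probability at least $1-\mathrm e^{-D/80}$. The block argument with $N=128$ shows that $G$ percolates if $\Lambda_1$ and $D$ are large. This proves the claim.

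\medskip\noindent\emph{Step 3. A common slope.}
Let $D\ge4000\Lambda_1$. By \eqref{classes}, every class has intensity at least $2000\Lambda_1/(k^2L)$. Let $r\ge0$ be minimal such that some closed interval $I\subset[-1/100,1/100]$ of length $r/L$ contains the slopes of at least half of class $k$. Here fractions refer to intensity.

Suppose that $r\ge1000k^2$, and put $h=r/1000$. Cut $I$ into $1000$ equal parts. One part carries at least $1/2000$ of class $k$; let $\theta$ be its midpoint. These bars have $r_\theta\le h$. By the minimality of $r$, at least half of class $k$ has slope at distance more than $r/(4L)$ from $\theta$, and hence $r_\theta\ge r/4\ge64h$. As $h\ge k^2$, this contradicts Step 2.

So $r<1000k^2$. Now let $\theta$ be the midpoint of $I$ and $h=1000k^2$. Family (i) contains half of class $k$, so its intensity is at least $\Lambda_1/(Lh)$. By Step 2, family (ii) has intensity less than $\Lambda_1/(Lh)$, which is less than half the intensity of any class. Apply the shear and put
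\[
H=64000k^2,\qquad m=D/(4k^2).
\]
Then every class $i$ contains a family of type $(L_i,m)$. The bars have slopes of modulus at most $1/50$. The posts have rise in $[0.99,2.01]$ and span at most $1/50$, so Section \ref{S3} applies.

\medskip\noindent\emph{Step 4. Many classes.}
Let $g=\lceil5\log_2k\rceil$ and $J=\lceil\log_2(4H)\rceil$. There is an absolute constant $k_0$ such that, for $k\ge k_0$,
\[
(J+1)g\le k,\qquad 2^{g-1}k^{-2}\ge8H,\qquad 2^g\ge250\Lambda Hk^2 .
\]
Let $k\ge k_0$ and $D\ge\max\{30,\Lambda\}$. By \eqref{start}, $(1,1/2)$ is attainable, and $L_g\ge8H$ by \eqref{classes}. Apply Lemma \ref{double} with $\omega=1/4$ to the classes $g,2g,\dots,Jg$ in turn. After $j$ steps we have an attainable pair $(W_j,h_j)$ with
\[
W_j\le250k^2L_{jg},\qquad h_j=(1+2^j)/4 .
\]
Thus $L_{(j+1)g}\ge2^gL_{jg}\ge\Lambda HW_j$, which allows the next step. At the end, $h_J\ge H$ and $mh_J\ge\Lambda$. Lemma \ref{close}, applied to class $(J+1)g$, shows that $G$ percolates.

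\medskip\noindent\emph{Step 5. Few classes.}
Let $k<k_0$. Use blocks of size $W\times(1/8)$, where $W=\max\{L/(32H),1/8\}$. The bars of type $(L,m)$ have span at least $4W$ and slope at most $\min\{H/L,1/50\}$ in modulus. By \eqref{cross}, the blocks of a horizontal edge are crossed by at least $m/32$ of these bars on average. The blocks of a vertical edge are crossed by at least $D/200$ posts on average. These crossings meet each other at every site. The block argument applies with $N=64H$, which is bounded by an absolute constant. Hence $G$ percolates for large $D$.
\end{proof}

\section{Upper Bounds for the Critical Intensity}\label{S5}

Let $n\in\{2,3\}$ and $\beta>0$. Let $\overline K$ be the convex body with support function $\E h(Z_0,\cdot)$. The symmetric body $M=\overline K-\overline K$ has support function $\E w(Z_0,\cdot)$. It has interior points, since otherwise all grains are parallel to one hyperplane and $\beta=0$. By John's theorem there is a linear map $T$ with $B^n\subset TM\subset2B^n$. We call the image of the model under $T$ \emph{normalized}. In a normalized model,
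\begin{equation}\label{norm}
1\le\E w(Z_0,u)\le2\quad(u\in S^{n-1}),\qquad \E\diam Z_0\le6 .
\end{equation}
Moreover, $\overline K$ lies in a translate of $2B^n$. So, for every convex body $K$,
\begin{equation}\label{surf}
\E\,V(Z_0,-K[n-1])=V(\overline K,-K[n-1])\le S(K).
\end{equation}

\begin{lemma}\label{chord}
Consider a normalized model, a unit vector $u$ and $\alpha>0$. There are a unit vector $e$ with $\langle e,u\rangle\ge1/24$ and a choice of a chord in each grain with the following properties. The vector $v$ of the chord is either zero, or has length at least $1/4$ and makes an angle of at most $\alpha$ with $e$. Moreover $\E\|v\|\ge c(\alpha)>0$, where $c(\alpha)$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Choose a chord with $\langle v,u\rangle=w(Z_0,u)$, so that $\E\langle v,u\rangle\ge1$. The chords with $\|v\|<1/4$ contribute at most $1/4$ to this mean. By \eqref{norm}, so do those with $\langle v,u\rangle<\|v\|/24$. Cover the directions of the remaining chords by finitely many caps of radius $\alpha$ with centres in $\{\langle\cdot,u\rangle\ge1/24\}$. Keep a cap with the largest contribution, and replace all other chords by points.
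\end{proof}

\subsection{Planar Boolean Model}

\begin{theorem}\label{plane}
A stationary Boolean model with convex grains in $\R^2$ percolates if $\gamma\beta\ge C$.
\end{theorem}

\begin{proof}
Normalize the model. By \eqref{surf} and \eqref{norm}, $\beta\le\E S(Z_0)\le6\pi$, so $\gamma\ge\gamma\beta/20$. Split $X$ into two independent processes of intensity $\gamma/2$. Apply Lemma \ref{chord} to the first, with any $u$, and obtain a direction $e$. Apply it to the second with $u\perp e$ and obtain a direction $e'$.

Since $|\det(e,e')|\ge1/24$, the linear map which takes $e,e'$ to the standard basis and its inverse have absolutely bounded norms. Let $\alpha$ be a small absolute constant. After this map and a dilation by an absolute factor, the nonzero chords form bars and posts as in Proposition \ref{core}. Both integrals there are at least $c\gamma$. Since the chords lie in the grains, $Z$ percolates if $\gamma\beta$ is large.
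\end{proof}

Together with \eqref{zero}, this proves Theorem \ref{A}(a).

\subsection{Spatial Boolean Model}

In $\R^3$ we prove a criterion for arbitrary grain distributions. Call a grain \emph{long} if its diameter is at least $\frac12\E\diam Z_0$, and put
\[
\beta_*:=\E\big[V(Z_0,-Z_0'[2])\,\mathbf 1\{Z_0'\text{ is long}\}\big].
\]

\begin{theorem}\label{space}
A stationary Boolean model with convex grains in $\R^3$ percolates if $\gamma\beta_*\ge C$.
\end{theorem}

\begin{proof}
Put $\Gamma=\gamma\beta_*$. Mark the long grains, and then normalize. Before the normalization we have $T^{-1}B^3\subset M\subset(\E\diam Z_0)B^3$. So after it the marked grains have diameter at least $1/2$. By \eqref{surf}, $\gamma\E[S(Z_0)\mathbf 1\{Z_0\text{ is marked}\}]\ge\Gamma$.

By John's theorem in the affine hull, a grain $K$ with $S(K)>0$ contains a rectangle with sides $\ell\ge b$, where $\ell\ge c\diam K$ and $\ell b\ge cS(K)$. For the rectangles in marked grains we thus have $\ell\ge c$ and $\gamma\E[\ell b]\ge c\Gamma$. Since $\E\ell\le6$, we keep half of the last bound if we discard the rectangles with $b<c'\Gamma/\gamma$, for a small absolute $c'$. We keep a fraction depending only on $\alpha$ if we also require the sides to be within angle $\alpha$ of a suitable orthonormal pair $f_1,f_2$.

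Split $X$ into two independent halves. Take these rectangles in one half, and in the other the chords of Lemma \ref{chord} with $u=f_1\times f_2$. Map $f_1,f_2,e$ to the standard basis $e_1,e_2,e_3$ and dilate by an absolute factor. Let $\alpha$ be a small absolute constant. We obtain independent Poisson processes of \emph{plates} $x+[-p/2,p/2]+[-q/2,q/2]$ and \emph{rods} $x+[-v/2,v/2]$, with intensity measures $dx\,\nu(d(p,q))$ and $dx\,\mu(dv)$. With new values of $\ell$ and $b$,
\[
p=\ell\,(1,*,*),\qquad q=b\,(*,1,*),\qquad v=a\,(*,*,1),
\]
where each $*$ has modulus at most $10^{-3}$. Here $\ell\ge2$, $a\ge2$, $\ell\ge b/2$ and $b\ge b_0$, where $b_0>0$ is a number such that
\begin{equation}\label{dens}
\sigma:=\int\ell b\,d\nu\ge c\Gamma,\qquad b_0\tau\ge c\Gamma\quad\text{for }\tau:=\int a\,d\mu .
\end{equation}
It suffices to show that the union of the plates and rods percolates. After discarding at most half of $\sigma$, either all plates have $b\le1$ or all have $b>1$.

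\medskip\noindent\emph{Case 1: $b\le1$.}
We lift a planar cluster, following the idea of the covering arguments in \cite{CR,BS}. Let $\pi(x)=(x_1,x_3)$. The \emph{shadow} of a plate is $\pi(x+[-p/4,p/4])$, marked with $(p,q)$. The shadow of a rod is $\pi(x+[-v/4,v/4])$, marked with $v$. Consider auxiliary planar Poisson processes of such shadows: bars with intensity measure $\frac b2\,dy\,\nu(d(p,q))$, and posts with intensity measure $\frac{b_0}2\,dy\,\mu(dv)$. By \eqref{dens} and Proposition \ref{core}, their graph $G$ percolates if $\Gamma$ is large.

Suppose that the shadows of a plate $F$ and a rod $Q$ intersect. We claim that $Q+te_2$ meets $F$ for all $t$ in an interval of length $b/2$. For some $t_0$, the middle half of $Q+t_0e_2$ meets the middle half of the axis $x+[-p/2,p/2]$ of $F$, in a point $y$. Write $q=\zeta e_2+\xi p+\eta v$. The form of $p,q,v$ gives $|\xi|\ell,|\eta|a\le2\cdot10^{-3}b$. Hence $\zeta\ge b/2$ and $|\xi|,|\eta|\le10^{-3}$. For $|s|\le1/2$, the point
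\[
y+sq-s\xi p=y+s\zeta e_2+s\eta v
\]
lies in $F$ and in $Q+(t_0+s\zeta)e_2$. This proves the claim.

For a plate or rod $F$, let $N'(F)$ be the set of all shadows of the other kind which meet the shadow of $F$. The particles with a given shadow are parametrized by $x_2$. For each shadow in $N'(F)$, the claim lets us choose an interval of such particles which all meet $F$. We give it length $b/2$ for plates and $b_0/2$ for rods. Let $N(F)$ be the set of particles so chosen. Passing to shadows maps the intensity measure on $N(F)$ onto the auxiliary intensity measure on $N'(F)$.

Add a fixed plate $F_0$ and explore breadth first. When $F_i$ is processed, reveal the particles in $N(F_i)$ whose shadows are not in $\bigcup_{j<i}N'(F_j)$, and append them to the list. These sets of particles are disjoint for different $i$. So, given the past, the new shadows form a Poisson process on $N'(F_i)\setminus\bigcup_{j<i}N'(F_j)$ with the auxiliary intensity measure. The shadows therefore evolve exactly like the exploration of the component of an added bar in $G$.

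By the Mecke formula, $F_0$ can be chosen so that this exploration is infinite with positive probability. All listed particles are connected to $F_0$, which meets only finitely many particles. Hence there is an infinite component without $F_0$, with positive probability.

\medskip\noindent\emph{Case 2: $b>1$.}
We pass to the plane $P=\{x_2=x_3\}$, with coordinates $(x_1,x_2)$. Put $b_1=\max\{1,b_0\}$. Let $F^s$ be the plate $F$ shrunk about its centre by the factor $s$.

For each plate with $F^{1/2}\cap P\ne\emptyset$, take the segment $F^{3/4}\cap P$. Its direction is close to $e_1$. Since $F^{3/4}$ contains a disc of radius $cb$ about every point of $F^{1/2}$, its span is at least $cb_1$. Let $\gamma_1$ be the intensity of these segments and $\sigma_1$ their mean total span per unit area. Then $\gamma_1\le C\sigma_1/b_1$, and $c\sigma\le\sigma_1<\infty$ by Fubini's theorem.

For each rod whose middle half meets $P$, in a point $y$, take the segment $y+[-\delta,\delta](0,1,1)$. These segments have intensity $\gamma_2\ge c\tau$ and are almost surely disjoint. Suppose that one of them meets $F^{3/4}\cap P$ in a point $z$. Then $\|y-z\|\le2\delta$, and $F$ contains a disc of radius $c$ about $z$. The rod is nearly orthogonal to $F$ and extends at least $1/2$ to either side of $y$. So it meets $F$ if $\delta$ is a small absolute constant.

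Thus it is enough that the planar Boolean model formed by both kinds of segments percolates. The mixed area of two segments with vectors $v,v'$ is $|\det(v,v')|/2$. So the product $\gamma\beta$ of this planar model is at least
\[
\frac{2\delta\sigma_1\gamma_2}{\gamma_1+\gamma_2}\ge\delta\min\Big\{\frac{\sigma_1\gamma_2}{\gamma_1},\sigma_1\Big\}\ge c\min\{b_1\tau,\sigma\}\ge c\Gamma .
\]
Theorem \ref{plane} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
The mixed volume $V(Z_0,-Z_0'[2])$ is homogeneous of degree two in $Z_0'$, and
\[
\E\big[R^2\mathbf 1\{R<\tfrac12\E R\}\big]\le\tfrac14(\E R)^2\le\tfrac14\E R^2 .
\]
By independence, $\beta_*\ge\frac34\beta$. Now use Theorem \ref{space} and \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{EV}]
Let the grains be congruent to $K$. The mean number of neighbours is $\gamma\E\lambda(Z_0-Z_0')$. This equals $\gamma(2\lambda(K)+2\beta)$ for $n=2$ and $\gamma(2\lambda(K)+6\beta)$ for $n=3$. Minkowski's inequality gives $\lambda(K)\le\beta$, so the mean number of neighbours lies between $2\gamma\beta$ and $8\gamma\beta$. For $n=3$ we have $\beta_*=\beta$. The assertions follow from Theorems \ref{plane} and \ref{space}, and from \eqref{zero} and Theorem \ref{B}, which is proved next.
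\end{proof}

\section{Congruent Grains in the Plane}\label{S6}

Let $K$ have diameter $1$ and minimal width $1/\kappa$, and put $\xi=\sqrt{2\log_2\kappa}$. By \eqref{zero}, Theorem \ref{B} asserts that
\[
c\,\xi^{-2}2^{-\xi}\le\inf\gamma_c\beta\le C\xi^22^{-\xi}.
\]
Let $w_\perp$ be the width of $K$ orthogonal to a fixed diameter. Comparing areas gives $w_\perp/2\le\lambda(K)\le1/\kappa$, so $w_\perp\le2/\kappa$.

\subsection{An Orientation Distribution with Small Threshold}

\begin{proof}[Proof of the upper bound in Theorem \ref{B}]
By Theorem \ref{plane} we may assume that $\kappa$ is large. Let $\Lambda$ be as in Lemma \ref{close}, and put
\[
C_1=300\Lambda,\qquad J=\lfloor\xi-\log_2(C_1\xi)\rfloor,\qquad\varepsilon=8\Lambda2^{-J}.
\]
Then $\varepsilon\le C\xi2^{-\xi}\le1$. Starting from $W_0=6/\varepsilon$ and $h_0=1/2$, define
\begin{gather*}
L_j=\Lambda W_j,\qquad\omega_j=\tfrac14+\tfrac1J\big(h_j-\tfrac14\big),\\
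W_{j+1}=50L_j\Big(1+\frac1{\varepsilon\omega_j}\Big),\qquad h_{j+1}=2h_j-\omega_j .
\end{gather*}
For $j\le J$ we have $h_j-\frac14=\frac14(2-1/J)^j\ge2^j/8$. Hence $\omega_j\ge2^j/(8J)$ and $W_{j+1}\le100\Lambda J2^{J-j}W_j$. It follows that
\[
L_J\le2^J(100\Lambda J)^J2^{J(J+1)/2}\le2^{J^2/2}(C_1\xi)^J\le2^{\xi^2/2}=\kappa .
\]

Take copies of $K$ with vertical diameter, with intensity $\kappa\varepsilon$. For $0\le j\le J$, add copies whose diameter makes the angle $\arcsin(L_j/\kappa)$ with the vertical, with intensity $\kappa\varepsilon/L_j$. Let $\gamma$ be the total intensity and $\Q$ the resulting grain distribution.

Stretch the plane horizontally by the factor $\kappa$. The vertical diameters become posts of rise $1$ and intensity $\varepsilon$. The other diameters become bars of the types $(L_j,\varepsilon)$, with $H=1$. By \eqref{start} and Lemma \ref{double}, the pairs $(W_0,h_0),\dots,(W_J,h_J)$ are attainable. Since $h_J\ge1$ and $\varepsilon h_J\ge\Lambda$, Lemma \ref{close} gives percolation. Thus $\gamma_c\le\gamma$.

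Before the stretching, every grain lies in an axis-parallel rectangle of height $1$ and width $w$. Here $w=2/\kappa$ for the first family and $w=3L_j/\kappa$ for the others. Two such rectangles have mixed area $(w+w')/2$. Therefore
\[
\gamma_c\beta\le\gamma\,\E w=(3J+5)\varepsilon\le C\xi^22^{-\xi}.
\]
For a segment, the construction works with every large value of $\kappa$, so the infimum is zero.
\end{proof}

Only $J+2=O(\sqrt{\log\kappa})$ orientations were used.

\subsection{A Lower Bound for All Orientation Distributions}

A \emph{box} is a rectangle $[x,x+w]\times[y,y+1]$, and $y$ is its \emph{altitude}. A \emph{chain} is a finite sequence of distinct boxes in which consecutive boxes intersect.

\begin{prop}\label{boxes}
Let $\kappa\ge2$. Consider a Poisson process of boxes with intensity measure $dx\,dy\,\Theta(dw)$, where $\Theta$ is concentrated on $[1,\kappa]$. If $\varepsilon:=\int w\,\Theta(dw)\le c\,\xi^{-2}2^{-\xi}$, then the union of the boxes does not percolate.
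\end{prop}

\begin{proof}
Increasing $\kappa$ and adjusting $c$, we may assume that $\kappa$ is large. Put $J=\lceil\xi\rceil+2$ and $N=J^2+2$. For small $c$ we have $\varepsilon\le2^{-J}/(32N)$.

For $w\ge1$, let $p(h,w)$ be the probability that the added box $B_0=[0,w]\times[0,1]$ starts a chain $B_0,\dots,B_r$, $r\ge0$, with all widths at most $w$ and with $B_r$ of altitude at least $h$ in modulus. Put $h_j=2^j-1$ and $\rho_j=\prod_{i=0}^{j-1}2^{i-J}$. We claim that
\begin{equation}\label{ind}
p(h_j,w)\le\rho_jw\qquad(0\le j\le J,\ w\ge1).
\end{equation}
This is clear for $j=0$. Assume it for some $j<J$. Consider a chain for $h_{j+1}=2h_j+1$, stopped as early as possible. Then $r\ge1$, and all altitudes lie in $[-2^{j+1},2^{j+1}]$. The altitudes of $B_1$ and $B_r$ differ by at least $2h_j$.

Let $B^*$ be a widest box among $B_1,\dots,B_r$, with left end $x^*$ and width $w^*$. Its altitude differs by at least $h_j$ from that of $B_1$ or that of $B_r$. So $B^*$ starts, up to translation, a chain of the kind counted by $p(h_j,w^*)$. By the Mecke formula and the induction hypothesis, the mean number of such boxes with $|x^*|\le2Nw$ is at most
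\[
4Nw\cdot2^{j+2}\int\rho_jw^*\,\Theta(dw^*)=16N2^j\varepsilon\rho_jw\le\tfrac12\rho_{j+1}w .
\]

If $|x^*|>2Nw$, then $B_1,\dots,B_r$ meet all the lines $\{x=2iw\}$, $1\le i\le N$, or all the lines $\{x=-2iw\}$, $1\le i\le N$. A given line is met by a box of width at most $w$ and altitude in $[-2^{j+1},2^{j+1}]$ with probability at most $2^{j+2}\varepsilon\le1/2$. These events are independent for different lines. So this case has probability at most $2^{1-N}\le\frac12\rho_J\le\frac12\rho_{j+1}w$, because $\rho_J=2^{-J(J+1)/2}$. This proves \eqref{ind}.

Now tile the plane by translates of $R=[0,\kappa]\times[0,2^J]$, and let
\[
R^+=[-\kappa,2\kappa]\times[-2^J-1,2^{J+1}+1].
\]
Call $R$ \emph{bad} if a chain of boxes, all meeting $R^+$, joins $R$ to the boundary of $R^+$. Badness of the other tiles is defined by translation. Some box meets a vertical side of $R^+$ with probability at most $2(3\cdot2^J+3)\varepsilon\le1/N$. A chain which reaches a horizontal side starts from one of the $2^J$ unit rows of $R$. By \eqref{ind}, the probability of this is at most
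\[
2^Jp(h_J,\kappa)\le2^{\xi^2/2-J(J-1)/2}\le2^{-\xi}.
\]
Hence a tile is bad with a probability that tends to zero as $\kappa\to\infty$. The range of dependence between tiles is absolutely bounded. By counting paths, for large $\kappa$ there is almost surely no infinite path of touching bad tiles. An unbounded component would produce such a path.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{B}]
Let $Z_0$ be any random rotation of $K$. There is a rotation $\vartheta$ with $\E V(Z_0,-\vartheta K)\le\beta$. Choose coordinates in which $\vartheta K$ has a vertical diameter. By the monotonicity of mixed areas, $V(Z_0,-\vartheta K)\ge w(Z_0,e_1)/2$. Hence $\E w(Z_0,e_1)\le2\beta$.

Enclose each grain in a box of width $w(Z_0,e_1)\in[1/\kappa,1]$, and stretch the plane horizontally by the factor $\kappa$. This gives a process as in Proposition \ref{boxes}, with $\varepsilon\le2\gamma\beta$. So there is no percolation if $2\gamma\beta\le c\,\xi^{-2}2^{-\xi}$.
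\end{proof}

\section{Examples}\label{S7}

\subsection{The Parametric Model with a Preferred Direction}

In \cite[Sect.~6.1]{HHKM} a base grain $K$ is rotated by a random angle $\theta$ with density proportional to $|\cos\theta|^\alpha$, $\alpha\ge0$. Let $K$ have aspect ratio $\kappa$ and a horizontal diameter of length $1$. We show that, uniformly in $K$ and $\alpha$,
\begin{equation}\label{param}
c\min\{\kappa,\sqrt{\alpha+2}\}\le\gamma_c\le C\gamma_0\le C\min\{\kappa,\sqrt{\alpha+2}\}.
\end{equation}
Thus $\gamma_0$ has the right order in this family, in line with the simulations in \cite{KSM}.

Each grain lies in an axis-parallel rectangle with horizontal side $1$ and vertical side $w=|\sin\theta|+2/\kappa$. Two such rectangles intersect for a set of translations of area $2(w+w')$. Let $\Theta$ be $\gamma$ times the law of $w$. The integral operator with kernel $2(w+w')$ on $L^2(\Theta)$ has norm at most $4\gamma(\E w^2)^{1/2}$. If this is less than $1$, then by the Mecke formula the mean number of paths of length $r$ from a given rectangle decays exponentially. Since $\E\sin^2\theta=1/(\alpha+2)$, the first inequality in \eqref{param} follows.

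The second inequality is Theorem \ref{A}. For the third, note that $\beta\ge\lambda(K)\ge1/(2\kappa)$. The density of $\theta$ is at most $C\sqrt{\alpha+2}$, so also $\beta\ge\frac12\E|\sin(\theta-\theta')|\ge c/\sqrt{\alpha+2}$.

\subsection{Mixtures with Small Grains}

If the grains need not be congruent, $\gamma_c/\gamma_0$ can be small for a trivial reason. Replace $\Q$ by $p\Q+(1-p)\delta_{\{0\}}$. Then $\gamma_c$ is divided by $p$ and $\beta$ is multiplied by $p^2$, so in the plane $\gamma_c/\gamma_0$ is multiplied by $p$. This is why Theorem \ref{B} concerns congruent grains. It also shows that Theorems \ref{plane} and \ref{space} are best applied after discarding very small grains.

\begin{remark}
Several questions remain open. The conjecture of Mecke and Wagner with constant $1$ for isotropic models, for instance $\gamma_c\ge\gamma_0$ for equal discs, is neither proved nor refuted here. Our constants are far too large for numerical use. In $\R^3$ we do not know whether $\beta_*$ can be replaced by $\beta$ in Theorem \ref{space}, which would remove the independence assumption from Theorem \ref{A}(b). We also do not know whether Corollary \ref{EV} extends to dimensions $n\ge4$.
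\end{remark}

\end{document}
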